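\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Mass inequalities with corners]{A direct proof of the mass--angular momentum--charge inequalities for initial data sets with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the mass--angular momentum--charge inequalities of Alaee and Yau for axially symmetric initial data sets with corners along a hypersurface, in dimensions three and four. The data are never smoothed or deformed. On the orbit space the corner contributes a nonnegative measure to the Hamiltonian constraint, and integrating one divergence inequality gives the mass bounds together with their rigidity statements. The smooth case is not assumed.
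\end{abstract}

\maketitle

\section{Introduction}

The mass of an axially symmetric black hole controls its angular momentum. For smooth maximal vacuum data this is Dain's inequality \cite{Dain}
\begin{equation}
m\geq\sqrt{|\cJ|}.
\end{equation}
Its proof starts from Brill's integral formula for the mass \cite{Brill} and minimizes a renormalized harmonic map energy. Chru\'sciel \cite{Chrusciel} constructed the required coordinates, and the inequality was extended to more general data and to the Einstein--Maxwell theory in \cite{CLW,Costa,KW}. Schoen and Zhou \cite{SZ} obtained the minimizing property from convexity of the energy. Alaee, Khuri and Kunduri carried this program to five spacetime dimensions, for spherical horizons \cite{AKK1,AKK2} and for black rings \cite{AKK3}.

The positive mass theorem survives a corner along a hypersurface if the mean curvature jumps in the right direction, by work of Miao \cite{Miao} and of Shi and Tam \cite{ST}. Alaee and Yau \cite{AY} showed the same for the inequalities above. Their proof, the only one we know, passes to $(t-\phi^i)$-symmetric data, mollifies the metric and the potentials, and restores the energy condition by a conformal change. It then doubles across a minimal surface and applies the smooth inequalities. Rigidity requires a further limiting argument in the gap estimate of Schoen and Zhou.

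This paper shows that these steps can all be omitted. Let $q$ be the metric of the orbit space and $W$ the volume density of the orbits. In isothermal coordinates write $W^2q=e^{2f}(d\rho^2+dz^2)$. The mean curvature of an invariant hypersurface is $W$ times the geodesic curvature of its image in this metric, as in Hsiang and Lawson \cite{HL}. The energy condition and the corner condition therefore combine into the single distributional inequality
\begin{equation}\label{key}
-2\Delta f\geq|\nabla\Psi|^2,
\end{equation}
where $\Psi$ is the usual map to a nonpositively curved symmetric space. Stationary solutions give equality. We subtract the equation of such a solution from \eqref{key}, multiply by $\rho$, and integrate against an explicit test function.

Several ingredients are borrowed. The weight $\rho$ is Brill's. Our convexity inequality is the pointwise form of the one in \cite{SZ}, and is close to the Bunting--Mazur identities of black hole uniqueness theory. The treatment of the axis is in the spirit of Weinstein's use of Busemann functions \cite{Weinstein}. Corners have been handled without smoothing in other mass inequalities \cite{ST,LL,AKM}. Mass comparisons with solutions that have cone angles appear in \cite{HKWX} and, closest to ours, in \cite{AKK4}.

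Two points in dimension four deserve mention. First, Brill coordinates are assumed in \cite{AY}, and we construct them. Second, black ring data have a finite axis segment whose length is a free conformal invariant. The extreme Pomeransky--Sen'kov ring with given angular momenta has one particular length, and exists only when $\cJ_1>3\cJ_2$. We do not see how the comparison in \cite{AKK3} covers the other cases. We therefore compare with the unbalanced rings of Chen, Hong and Teo \cite{CHT}.

\section{Statement of main results}

Let $n=3$ or $4$, and put $\tau=(n-2)/2$. An initial data set $(M^n,g,k,E,B)$ for the Einstein--Maxwell theory ($n=3$) or for minimal supergravity ($n=4$) has an electric $1$-form $E$ and a magnetic $(n-2)$-form $B$. We consider maximal data, $\tr_gk=0$, for which the constraints read
\begin{equation}\label{constraints}
\begin{gathered}
16\pi\mu=R_g-|k|^2-\tfrac{2}{(n-2)^2}|E|^2-\tfrac{2}{(n-2)^3}|B|^2,\\
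8\pi J=\dv k+\tfrac{2}{(n-2)^2}\star(B\wedge E),\quad
\dv E=\tfrac{n-3}{\sqrt3}\star(B\wedge B),\quad \dv B=0.
\end{gathered}
\end{equation}
The data are \emph{axially symmetric} if they are invariant under an effective action of $U(1)^{n-2}$, with $2\pi$-periodic generators $\eta_i$. We write $q$ for the metric of the orbit space, $\Lambda_{ij}=g(\eta_i,\eta_j)$, and $W=\sqrt{\det\Lambda}$.

The designated asymptotically flat end has a chart $y$ in which the action is by standard rotations,
\[
g_{ij}-\delta_{ij}=o_3(|y|^{-\tau}),\qquad k,E,B=o(|y|^{-n/2}),
\]
and the ADM mass $m=\frac1{16\pi}\lim\int(g_{ij,i}-g_{ii,j})\nu^j$ exists. About the second end we use only the following property.
\begin{itemize}
\item[(E)] In the orbit space the end is conformal to a punctured half-disc, on which $q=e^{2\sigma}(dr^2+r^2d\theta^2)$ with $0\le\theta\le\pi$, and $e^\sigma W\geq c\,r^{-1}\sin\theta$ for some $c>0$.
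\end{itemize}
By Schwarz reflection this does not depend on the conformal coordinate.

\begin{remark}
Asymptotically flat, asymptotically cylindrical and Kaluza--Klein asymptotically flat ends all satisfy (E). When they are defined in Brill coordinates, as in \cite{KW,AKK2,AKK3}, one reads off $e^\sigma\geq c/r$ and $W\geq c\sin\theta$. Suppose instead that the metric is uniformly equivalent to that of a cone, a cylinder or $\R^3\times S^1$, with bounded first derivatives. The end of the orbit space is then quasiconformal to a half-strip, hence conformal to a punctured half-disc. The bounded harmonic function $\theta$ is constant on each axis, so the gradient estimate gives $e^{-\sigma}/r=|\nabla\theta|_q\leq C$. It follows that $\sin\theta\leq C\min\{1,\dist(\cdot,\text{axis})\}\leq CW$.
\end{remark}

\begin{definition}[\cite{AY}]
Let $\Sigma$ be a compact invariant hypersurface dividing $M^n$ into an inner side ($-$) and an outer side ($+$), which contains the designated end. The data \emph{admit corners along $\Sigma$} if on each side $g$ is $C^2$ and $k,E,B$ are $C^1$ up to $\Sigma$, and the two sides induce on $\Sigma$ the same metric and the same potentials (Section \ref{secpot}). We denote by $H_\pm$ the mean curvatures of $\Sigma$ on the two sides, for the normal pointing to the outer side.
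\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{AY}}]\label{main}
Let $(M^n,g,k,E,B)$ be a simply connected, maximal, axially symmetric initial data set admitting corners along $\Sigma$, with a designated asymptotically flat end and a second end satisfying {\rm(E)}. Assume that $\mu\geq0$ and $J(\eta_i)=0$ off $\Sigma$, and that $H_-\geq H_+$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n=3$, then
\[
m^2\geq\frac{Q^2+\sqrt{Q^4+4\cJ^2}}2,
\]
with equality exactly for the canonical slices of extreme Kerr--Newman spacetimes.
\item If $n=4$ and $H_2(M^4)=0$, then
\[
m\geq\frac{27\pi}8\frac{(\cJ_1+\cJ_2)^2}{(2m+\sqrt3|Q|)^2}+\sqrt3|Q|,
\]
with equality exactly for the canonical slices of extreme charged Myers--Perry spacetimes.
\item If $M^4\cong\R^4\#(S^2\times B^2)$, $E=B=0$ and $\cJ_1\geq\cJ_2$, then
\[
m^3\geq\frac{27\pi}4|\cJ_2||\cJ_1-\cJ_2|.
\]
When $\cJ_1>\cJ_2$, equality holds exactly for the canonical slices of extreme Pomeransky--Sen'kov black rings.
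\end{enumerate}
\end{theorem}

The statement relies on conventions that are implicit in \cite{AY}. The charges and angular momenta are the conserved ones, given by \eqref{charges} below. In (b), the relative sense of the two rotations is the one for which the supersymmetric (BMPV) black holes of charge $Q$ have $\cJ_1=-\cJ_2$; with the other choice they would violate (b). The extreme solutions meant in (b) are those with $ab+\mathsf q>0$, in the notation of Section \ref{secproof}. In (c), $\eta_2$ rotates the $S^2$ of the second end, and the generators are oriented so that $\cJ_i\geq0$, as in \cite{AKK3}.

Section \ref{secred} reduces the data to the orbit space and proves \eqref{key}. Section \ref{secproof} integrates this inequality against a stationary solution and deduces the theorem.

\section{Reduction of initial data sets to the orbit space}\label{secred}

We keep the hypotheses of Theorem \ref{main}. Glue the two sides of $\Sigma$ so that their unit normals agree. Then $g$ is locally Lipschitz.

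Since $M^n$ is simply connected, there are no exceptional orbits, and the orbit space is a simply connected surface bounded by the axis \cite{OR,HY,Chrusciel}. It has two ends, so it is a strip. For $n=4$ the number of fixed points is the Euler characteristic, which equals $b_2(M^4)$. By the equivariant classification in these references, $M^n$ is $\R^n$ with its standard rotations and with one orbit removed. This orbit is the origin in (a) and (b), and a circle on which $\eta_2=0$ in (c). We choose the identification to extend the chart $y$.

\subsection{Potentials}\label{secpot}
We recall the standard reduction \cite{Costa,KW,AKK2}, up to signs that depend on orientation conventions. The constraints and $J(\eta_i)=0$ give invariant potentials $p=(\psi,\chi,\zeta)$. For $n=3$ they satisfy
\[
d\psi=\iota_\eta{\star}B,\qquad d\chi=\iota_\eta{\star}E,\qquad
\Theta:=d\zeta+\psi\,d\chi-\chi\,d\psi=\iota_\eta{\star}k(\eta).
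\]
For $n=4$, with $\varpi=\psi^1d\psi^2-\psi^2d\psi^1$, they satisfy
\begin{gather*}
d\psi^i=\iota_{\eta_i}{\star}B,\qquad
\Upsilon:=d\chi+\tfrac1{\sqrt3}\varpi=\iota_{\eta_2}\iota_{\eta_1}{\star}E,\\
\Theta^i:=d\zeta^i+\psi^i\bigl(d\chi+\tfrac1{3\sqrt3}\varpi\bigr)=2\star(k(\eta_i)\wedge\eta_1\wedge\eta_2).
\end{gather*}
By hypothesis they are continuous across $\Sigma$. For $n=4$ we normalize $\psi^i=0$ where $\eta_i=0$, and in (c) we take $\psi=\chi=0$. The potentials $\chi,\zeta$, and also $\psi$ if $n=3$, are constant on each of the two components of the axis. We normalize them to take opposite values there. If brackets denote the difference of these values, then
\begin{equation}\label{charges}
\cJ_i=\frac{\pi^{n-3}}4[\zeta^i],\qquad Q_e=\frac{\pi^{n-3}}{2^{n-2}}[\chi],\qquad Q_b=\frac12[\psi]\quad(n=3).
\end{equation}
Here $Q^2=Q_e^2+Q_b^2$ for $n=3$, and $Q=Q_e$ for $n=4$. These are the expressions used in \cite{AY}. They equal the flux integrals at infinity when the fields have Coulomb fall-off; see \cite{Tails} for what happens to a related inequality if the bare ADM angular momentum is used without it.

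The pair $\Psi=(\Lambda,p)$ is a map from the interior of the orbit space to a manifold $N$, which carries the metric
\[
G=(d\log W)^2+\tfrac14\tr(\Lambda^{-1}d\Lambda)^2+G_p,
\]
\[
G_p=\begin{cases}
2W^{-2}(d\psi^2+d\chi^2)+2W^{-4}\Theta^2,&n=3,\\
\frac12\Lambda^{ij}d\psi^id\psi^j+\frac12W^{-2}\Upsilon^2+\frac12W^{-2}\Lambda^{ij}\Theta^i\Theta^j,&n=4.
\end{cases}
\]
This is the complex hyperbolic plane for $n=3$, and $G_{2(2)}/SO(4)$ for $n=4$. In particular $N$ is complete, simply connected and nonpositively curved. The gauge transformations of the potentials are isometries and act transitively on $p$. Each $A\in GL(n-2)$ gives the isometry
\begin{equation}\label{isom}
(\Lambda,\psi,\chi,\zeta)\mapsto(A^T\Lambda A,\ A^T\psi,\ (\det A)\chi,\ (\det A)A^T\zeta).
\end{equation}
Splitting the fields into components along and across the orbits gives
\begin{equation}\label{fields}
|k|^2+\tfrac{2}{(n-2)^2}|E|^2+\tfrac{2}{(n-2)^3}|B|^2=|dp|^2_{q,G_p}+Z,
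\end{equation}
where $Z\geq0$ is the squared norm of the components that the potentials do not determine.

\subsection{Brill coordinates}
For $n=3$ the next lemma is a version of a result of Chru\'sciel \cite{Chrusciel}.

\begin{lemma}\label{coords}
There are coordinates $x=(x_1,x_2)$, of class $C^1$ and $W^{2,2}_{\rm loc}$, that identify the orbit space with the half-plane $x_1\geq0$ $(n=3)$ or the quadrant $x_1,x_2\geq0$ $(n=4)$, minus one boundary point, such that
\[
q=e^{2s}|dx|^2,\qquad \Lambda_{ij}=x_ix_j\gamma_{ij}.
\]
The function $s$ and the positive definite matrix $\gamma$ are continuous up to the axis, and
\begin{equation}\label{cone}
\gamma_{ii}=e^{2s},\quad\gamma_{12}=0\qquad\text{on }\{x_i=0\},\ i\le n-2.
\end{equation}
Near infinity they are even across the axis, and $s,\gamma-I=o_1(|x|^{-\tau})$. With $\rho=x_1\cdots x_{n-2}$, $u=\frac12\log\det\gamma$ and $c_n=8\pi/(2\pi)^{n-2}$, the mass is
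\begin{equation}\label{mass}
c_nm=-\lim_{R\to\infty}\int_{|x|=R}\rho\Bigl(\partial_R(s+u)+\frac{u-(n-2)s}R\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $P\subset\R^n$ be the plane on which all rotation angles are $0$ or $\pi$. The orbit space is its quotient by the reflections $y_i\mapsto-y_i$, $i\leq n-2$. Along $P$ we have $\eta_i=y_ie_i$, with $e_i$ a constant vector normal to $P$. Hence $\Lambda_{ij}=y_iy_jg(e_i,e_j)$, and $q$ is the Schur complement of the block $g(e_i,e_j)$ in the Cartesian matrix of $g$. So $q$ is a reflection invariant, locally Lipschitz metric on the punctured plane, with the same decay as $g$.

Identify $P$ with $\mathbb C$, and let $\nu$ be the Beltrami coefficient of $q$, cut off radially so that it vanishes on a large disc. Consider the closure of $C_c^\infty$ in the weighted H\"older space $C^{2,1/2}_{-\tau}$. The Beurling transform $S$ is bounded on it because $0<\tau<2$: use the scaled Schauder estimate within distance $(1+|y|)/2$ of $y$, and the kernel bound $|y-y'|^{-2}$ elsewhere. Since $\nu$ is small in this space, $\omega=\nu(1+S\omega)$ has a unique solution. Define $\xi$ by $\bar\partial\xi=\omega$, $\partial\xi=S\omega$ and $\xi(0)=0$. Then $x_\infty=y+\xi$ is isothermal near infinity and commutes with the reflections, and $d\xi=o_2(|y|^{-\tau})$.

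A Lipschitz metric has local isothermal coordinates, which are $C^1$ diffeomorphisms of class $W^{2,2}$ \cite{AIM}. By (E) the second end consists of conformal punctures. Uniformization therefore gives a unique global conformal coordinate $x=x_\infty+O(1/|x_\infty|)$, and by uniqueness it commutes with the reflections. For $n=3$ we translate it to put the puncture at the origin. As $y_i/x_i$ is continuous and positive, so is $\gamma$. Rotation invariance of $g$ at the points of the axis gives \eqref{cone}.

The function $x_i-y_i$ is odd in $y_i$. Integrating its differential from the line $y_i=0$ shows that $x_i/y_i-1=o_2(|y|^{-\tau})$. Keeping the angles fixed, we may thus regard $x$ as a new asymptotically flat chart of $M^n$, with $\partial x/\partial y-I=o_1(|y|^{-\tau})$. This proves the decay of $s$ and $\gamma$. The mass is the same in the new chart \cite{Bartnik}, since its integrand changes by an exact form and by $o(|y|^{-2\tau-1})$, and $2\tau+1=n-1$.

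Finally let $\mathsf e=g-\delta$ in this chart, and let $\tr'$ be the trace tangential to the sphere $S_R$. After integrating out a tangential divergence,
\[
16\pi m=\lim\int_{S_R}\Bigl(-\partial_R\tr'\mathsf e+\frac{(n-1)\mathsf e_{RR}-\tr'\mathsf e}R\Bigr).
\]
Up to $o_1(R^{-2\tau})$ we have $\mathsf e_{RR}=2s$ and $\tr'\mathsf e=2(s+u)$. This gives \eqref{mass}.
\end{proof}

Put $z=x_2$ for $n=3$, and $z=\frac12(x_2^2-x_1^2)+\ell$ for $n=4$, with the constant $\ell$ chosen so that the puncture is at $\rho=z=0$. Then $(\rho,z)$ maps the orbit space conformally onto $\mathbb H\setminus\{0\}$, where $\mathbb H=\{\rho\geq0\}$. In case (c) we have $\ell>0$, and the axis segment $0<z<\ell$ is called the \emph{finite rod}. In the other cases we set $\ell=0$.

From now on $(r,\theta)$ are polar coordinates on $\mathbb H$, and $\nabla$, $\Delta$, $\dv$ and integrals refer to $d\rho^2+dz^2$. We define $f$ by
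\[
W^2q=e^{2f}(d\rho^2+dz^2).
\]

\subsection{The corner}
The next lemma is the only place where the jump condition enters.

\begin{lemma}\label{corner}
On $\{\rho>0\}$ we have, in the sense of distributions,
\begin{equation}\label{ham}
-2\Delta f=|\nabla\Psi|^2+\cR,
\end{equation}
where $\cR$ is the nonnegative measure
\[
\cR=\bigl(16\pi\mu+Z+\tfrac14|\mathcal F|^2\bigr)dA_q+2(H_--H_+)\,dl_q|_\Sigma .
\]
Here $\mathcal F$ is the curvature of the connection formed by the planes orthogonal to the orbits.
\end{lemma}

\begin{proof}
Off $\Sigma$, the scalar curvature of a torus bundle over a surface is
\[
R_g=2K_q-2\Delta_q\log W-|d\log W|^2-\tfrac14\tr(\Lambda^{-1}d\Lambda)^2-\tfrac14|\mathcal F|^2.
\]
The curvature form of $\hat q=W^2q$ is $(K_q-\Delta_q\log W)\,dA_q$. With \eqref{constraints} and \eqref{fields} this proves \eqref{ham} off $\Sigma$.

Choose a Lipschitz orthonormal coframe for $\hat q$ that is adapted to $\Sigma$ and $C^2$ on each side. Its connection form restricts on $\Sigma$, from the two sides, to the geodesic curvature forms $\hat\kappa_\pm d\hat l$. By Stokes' theorem, its distributional differential is the curvature form plus $(\hat\kappa_--\hat\kappa_+)d\hat l$. The coframe $e^f(d\rho,dz)$ differs from this one by a rotation of class $W^{1,2}$, so the two connection forms differ by a closed form. Hence the same distribution equals $-\Delta f$. Finally, with $\mathbf n$ the unit normal of $\Sigma$ for $q$,
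\[
\hat\kappa_\pm d\hat l=(\kappa_\pm+\partial_{\mathbf n}\log W_\pm)\,dl_q=H_\pm\,dl_q.\qedhere
\]
\end{proof}

\section{Proof of Main Results}\label{secproof}

We compare the data with the slice $t=0$ of a stationary axially symmetric solution without matter, written in Weyl--Papapetrou form. Its quantities carry the subscript $0$, and its coordinates $(\rho,z)$ are the Weyl coordinates. The field equations say \cite{KW,AKK2} that $\Psi_0$ is harmonic for the weight $\rho$ and that $\cR_0=0$:
\begin{equation}\label{model}
\dv(\rho\nabla\Psi_0)=0,\qquad -2\Delta f_0=|\nabla\Psi_0|^2.
\end{equation}

\begin{definition}
Such a slice is a \emph{model} for the data if the following hold.
\begin{enumerate}[label=(\roman*)]
\item It is defined on the same manifold, with the same $\ell$ and the same values \eqref{charges}.
\item It is Riemannian, asymptotically flat and smooth, apart from a constant cone angle $2\pi\kappa$ along the finite rod.
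\item Near $r=0$, the function $f_0-\log\sin\theta-c_0\log r$ is smooth in $(r,\theta)$ up to $r=0$, for some constant $c_0\geq-1$.
\end{enumerate}
\end{definition}

Lemma \ref{coords} holds for a model, with $s_0$ and $\gamma_0$ smooth, except that $\gamma_{0,22}=\kappa^2e^{2s_0}$ on the finite rod. We put $\kappa=1$ when $\ell=0$. Define
\begin{gather*}
F=f-f_0=s+u-s_0-u_0,\qquad V=\exp_{\Psi_0}^{-1}\Psi,\qquad D=|V|=\dist(\Psi,\Psi_0),\\
Y=\rho\langle\nabla\Psi_0,V\rangle,\qquad X=\rho\nabla F-F\nabla\rho+Y.
\end{gather*}

\begin{lemma}\label{bdry}
\begin{enumerate}[label={\rm(\arabic*)}]
\item $F$ and $D$ are locally bounded on $\mathbb H\setminus\{0\}$ and are $o(r^{-1/2})$ at infinity. Moreover $|Y|\leq CD$ everywhere.
\item As $\rho\to0$ with $z\neq0,\ell$ fixed, $Y_\rho-F$ tends to $-\log\kappa$ on the finite rod and to $0$ elsewhere.
\item The outward flux of $X$ through $|x|=R$ tends to $-c_n(m-m_0)$.
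\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claims about $F$ follow from Lemma \ref{coords}, since $|x|^{-\tau}\asymp r^{-1/2}$. The bound $\rho|\nabla\Psi_0|\leq C$ follows from (iii) and \eqref{model} near $r=0$, and from Lemma \ref{coords} and \eqref{fields} elsewhere. It gives $|Y|\le CD$.

To estimate $D$ near the axis or near infinity, follow the circle $|x|=\text{const}$ from $x$ to the nearest axis point $x'\in\{x_i=0\}$. Put $\hat\Psi(x)=(\diag\Lambda(x),p(x'))$. Along this arc $\Lambda\leq C\Lambda(x)$, and $G_p$ is decreasing in $\Lambda$. Moving $p$ along the arc with $\Lambda(x)$ frozen, and using \eqref{fields}, we get
\begin{equation}\label{hat}
\dist(\Psi,\hat\Psi)\leq C|\gamma_{12}|+Cx_i\sup_{\rm arc}(|k|+|E|+|B|).
\end{equation}
The same holds for $\Psi_0$. By (i), $p(x')$ and $p_0(x')$ agree, except for the component $\psi^j$, $j\neq i$, in case (b). Thus
\[
\dist(\hat\Psi,\hat\Psi_0)\leq C|\gamma-\gamma_0|+C|x|^{-1}|\psi^j-\psi^j_0|(x'),
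\]
where the last term occurs only in that case. Integrating $d\psi^j$ along a circle from $\{x_j=0\}$ shows that $\psi^j,\psi_0^j\to0$ at infinity. So $D$ is locally bounded and is $o(|x|^{-\tau})$.

(2) Near a point of $\{x_i=0\}$ put $w=\log W+\frac12\log\Lambda_{ii}$, a function on $N$. Let $N_i\subset N$ be the set where $\Lambda$ is diagonal and the potentials that are constant on this part of the axis take their values there. We claim that $N_i$ is totally geodesic and that $w$ is affine on it.

For $n=3$, $N_1$ is a geodesic and the claim is clear. For $n=4$ take $i=1$, and translate the axis values of $\chi,\zeta$ to zero. On the fixed set of the isometry \eqref{isom} with $A=\diag(-1,1)$, and with $v=\frac12\log\Lambda_{22}$,
\[
2G=\bigl(dw^2+e^{-2w}(d\zeta^1)^2\bigr)+\bigl(3\,dv^2+e^{-2v}(d\psi^2)^2\bigr).
\]
Within this product $N_1=\{\zeta^1=0\}$, which proves the claim.

Consequently the continuous function
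\[
(P,P')\mapsto\langle\nabla w(P),\exp_P^{-1}P'\rangle-w(P')+w(P)
\]
vanishes on $N_i\times N_i$. It is invariant under gauge transformations and under those isometries \eqref{isom} that preserve the $i$th coordinate line, and together these act transitively on $N$. So it is uniformly continuous on pairs at bounded distance. By \eqref{hat} and \eqref{cone}, both $\Psi$ and $\Psi_0$ approach $N_i$ as $\rho\to0$. Differentiating $\Lambda_{0,jl}=x_jx_l\gamma_{0,jl}$ and using \eqref{fields} gives $\rho\partial_\rho\Psi_0=\nabla w+o(1)$. Therefore
\[
Y_\rho=w(\Psi)-w(\Psi_0)+o(1)=u-u_0+\tfrac12\log(\gamma_{ii}/\gamma_{0,ii})+o(1),
\]
and (2) follows from \eqref{cone} and its analogue for the model.

(3) The vector $\dot\Lambda=2\Lambda$, $\dot p=0$ is $(n-1)\nabla\log W$. Hence
\[
\partial_R\Psi_0=\frac{n-1}R\nabla\log W+o(R^{-\tau-1}).
\]
By homogeneity $\log W$ has bounded Hessian on $N$, so $\langle\nabla\log W,V\rangle=u-u_0+O(D^2)$. The flux is conformally invariant. In the coordinates $x$ its density is
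\[
\rho\Bigl(\partial_RF-\frac{n-2}RF+\frac{n-1}R(u-u_0)+o(R^{1-n})\Bigr).
\]
Up to the error term, this is the integrand of \eqref{mass} for the data minus that for the model.
\end{proof}

\begin{proposition}\label{compare}
For every model,
\begin{equation}\label{comp}
m\geq m_0+\frac\pi2\,\ell\log\kappa.
\end{equation}
If equality holds, then the data are isometric to the model, $\kappa=1$ and $c_0=-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a divergence inequality.} Let $\Psi_t=\exp_{\Psi_0}(tV)$. Almost everywhere, the partial derivatives of $\Psi_t$ in $\rho$ and $z$ are Jacobi fields along a geodesic of speed $D$. Nonpositive curvature and Kato's inequality give
\[
\partial_t^2|\nabla\Psi_t|^2\geq2|\nabla\partial_t\Psi_t|^2\geq2|\nabla D|^2.
\]
By Taylor's formula, $|\nabla\Psi|^2\geq|\nabla\Psi_0|^2+2\langle\nabla\Psi_0,\nabla V\rangle+|\nabla D|^2$. Since $\Psi_0$ is harmonic, $\rho\langle\nabla\Psi_0,\nabla V\rangle=\dv Y$. Subtracting \eqref{model} from \eqref{ham} and multiplying by $\rho$, we obtain
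\[
-2\dv X\geq\rho\,(|\nabla D|^2+\cR).
\]
That is, for nonnegative $\varphi\in C^{1,1}$ with compact support in $\{\rho>0\}$,
\begin{equation}\label{weak}
L(\varphi):=\int\bigl(-F\Delta(\rho\varphi)+Y\cdot\nabla\varphi\bigr)\geq\frac12\int\rho\varphi\,(|\nabla D|^2+\cR).
\end{equation}

\emph{Step 2: the axis and infinity.} Let $\varphi$ now have compact support in $\mathbb H\setminus\{0\}$. Apply \eqref{weak} to $\vartheta(\rho)\varphi$, where $\vartheta$ is a standard cut-off rising from $0$ to $1$ on $[\delta,2\delta]$. Both $\vartheta'$ and $(\rho\vartheta)''$ have integral $1$ and bounded $L^1$ norm. By Lemma \ref{bdry}(1), (2) and dominated convergence, the left side tends to $L(\varphi)-\log\kappa\int_0^\ell\varphi\,dz$ as $\delta\to0$.

Take $\varphi=h^2\varphi_R$, where
\[
h=(1-\varepsilon/r)_+
\]
and $\varphi_R$ is a standard cut-off, depending on $|x|/R$, that equals $1$ for $|x|\leq R$. Lemma \ref{bdry}(3) gives $L(\varphi_R)=\int X\cdot\nabla\varphi_R\to c_n(m-m_0)$. On the annulus where $\varphi_R$ varies, which has area $O(r^2)$, the quantities $\nabla\varphi_R$, $\Delta(\rho\varphi_R)$, $1-h^2$ and $\rho\nabla h^2$ are $O(1/r)$, while $F$ and $Y$ are $o(1)$. The cross terms therefore vanish as $R\to\infty$, and
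\begin{equation}\label{eps}
c_n(m-m_0)-\log\kappa\int_0^\ell h^2dz+L(h^2)\geq\frac12\int\rho h^2(|\nabla D|^2+\cR).
\end{equation}
In particular $\mathcal E=\int\rho h^2|\nabla D|^2$ is finite for every $\varepsilon$.

\emph{Step 3: the second end.} On $r>\varepsilon$ we have $\Delta(\rho h^2)=2\varepsilon r^{-2}\sin\theta\geq0$. By (E) and (iii), $F$ is bounded below near $r=0$, so $F\geq-C(1+r)^{-1/2}$ everywhere. Hence
\[
-\int F\Delta(\rho h^2)\leq C\varepsilon|\log\varepsilon|.
\]
For the other part of $L(h^2)$, regard $\rho\,d\rho\,dz$ as the measure of $\R^3$ on axially symmetric functions. There $h$ is harmonic where it is positive, and $D\to0$ at infinity. Integrating
\[
|\nabla(hD)|^2=h^2|\nabla D|^2+\nabla h\cdot\nabla(hD^2)
\]
gives $\int\rho|\nabla(hD)|^2=\mathcal E$. By the H\"older and Sobolev inequalities in $\R^3$,
\[
\int|Y||\nabla h^2|\leq C\varepsilon\int\frac{hD}{\rho r^2}\,\rho
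\leq C\varepsilon\,\Bigl\|\frac1{\rho r^2}\Bigr\|_{L^{6/5}(r>\varepsilon)}\|hD\|_{L^6}
\leq C\sqrt{\varepsilon\mathcal E}.
\]
This is at most $\sqrt\varepsilon\,(\mathcal E+C^2)$ and can be absorbed in \eqref{eps}. Letting $\varepsilon\to0$,
\begin{equation}\label{gap}
c_n(m-m_0)-\ell\log\kappa\geq\frac12\int\rho\,(|\nabla D|^2+\cR).
\end{equation}
Since $c_4=2/\pi$, this proves \eqref{comp}.

\emph{Step 4: equality.} In this case \eqref{gap} gives $\cR=0$ and $\nabla D=0$, so $\Psi=\Psi_0$. Then $F=s-s_0$ is harmonic by \eqref{ham} and \eqref{model}. Far out on the axis it vanishes by \eqref{cone}, and so does its normal derivative, because it is $C^1$ and even. Hence $F\equiv0$. Thus $q=q_0$, and $\kappa=1$ by \eqref{cone}, and $c_0=-1$ by (E).

The connection form is Lipschitz across $\Sigma$ and $\mathcal F=0$, so a change of the angular coordinates removes it. This gives $g=g_0$ off the axis, and by continuity on it. Since $Z=0$, the fields $k,E,B$ are determined by the potentials, and agree with those of the model.
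\end{proof}

It remains to list the models. For the ring we need the following lemma.

\begin{lemma}\label{ring}
Let $\ell>0$, $\alpha>1$ and $1<\beta<\alpha^2$. There is a vacuum solution satisfying {\rm(ii)} and {\rm(iii)}, with finite rod of length $\ell$, for which
\begin{gather*}
m_0=\frac{3\pi\ell}{4\beta}(\alpha-1)(\alpha+\beta),\qquad\kappa=\frac\beta\alpha,\\
\cJ_1=K(\alpha+2\beta-1)\sqrt{\alpha^2-\beta},\qquad
\cJ_2=K\sqrt{\beta(\beta-1)^3},\qquad
K^2=\frac{\pi^2\ell^3\alpha^2(\alpha-1)}{2\beta^3(\alpha+\beta)}.
\end{gather*}
The solutions with $\alpha=\beta$ are the extreme Pomeransky--Sen'kov rings. For each $\ell$, all pairs $\cJ_1,\cJ_2>0$ occur.
\end{lemma}

\begin{proof}
In the notation of \cite{CHT}, take the metric (3.1) there with $\nu=\mu$ and $\varkappa^2=\ell$, and put $\alpha=\frac{1+\lambda}{1-\lambda}$ and $\beta=\bigl(\frac{1+\mu}{1-\mu}\bigr)^2$. Our formulas are their (3.7) and (4.3). We take the following facts from \cite[Sections 2--4]{CHT}. The metric is asymptotically flat, it has the stated axes and cone angle, and its horizon has area $A>0$. Its coefficients are rational in the coordinates and analytic in the parameters. It is regular outside the horizon, because the denominator produced by the inverse scattering construction is a function $H$ that is positive on and outside the horizon; the poles at the ergosurface in their (3.1) cancel.

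By their (2.14), $(r,\cos\theta)$ are analytic coordinates up to the horizon $r=0$. So $r^2e^{2f_0}/\sin^2\theta$ is analytic up to $r=0$. Its value there is $(A/8\pi^2)^2$, since the area element of a nondegenerate horizon is a constant multiple of $dz$, and this uniformity passes to the limit $\nu\to\mu$. This proves (iii) with $c_0=-1$.

That the slice is Riemannian was checked only numerically in \cite{CHT}, so we prove it. We need $\Pi=-g^{tt}=\det\Lambda_0/\rho^2$ to be positive. The function $\Pi$ is continuous on $\mathbb H\setminus\{0\}$. It tends to $1$ at infinity and to $+\infty$ at $r=0$, locally uniformly in $(\alpha,\beta)$. So $\inf\Pi$ depends continuously on $(\alpha,\beta)$.

Suppose that $\inf\Pi>0$. The harmonic map equation then gives
\[
\dv(\rho\nabla\log\Pi)=-\rho\,W_0^{-2}\Lambda_0^{ij}\,\nabla\zeta_0^i\cdot\nabla\zeta_0^j\leq0.
\]
Thus $\log\Pi$ is superharmonic on $\R^3$ off the axis. Being continuous, it is superharmonic on $\R^3\setminus\{0\}$, and the minimum principle gives $\inf\Pi=1$. So $\inf\Pi$ takes no value in $(0,1)$. It is positive for $\alpha=\beta$, by Chru\'sciel and Szybka \cite{CS}. The parameter set is connected, so $\inf\Pi=1$ throughout.

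For fixed $\alpha$, the ratio
\[
\frac{\cJ_1}{\cJ_2}=\frac{\alpha+2\beta-1}{\beta-1}\sqrt{\frac{\alpha^2-\beta}{\beta(\beta-1)}}
\]
decreases strictly from $\infty$ to $0$ as $\beta$ runs over $(1,\alpha^2)$. Prescribing it defines a continuous curve $\beta(\alpha)$, with $\beta\to1$ as $\alpha\to1$ and $\beta\to\infty$ as $\alpha\to\infty$. Along this curve $\cJ_2$ runs from $0$ to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take the extreme Kerr--Newman solution with the charges and angular momentum of the data. Its mass satisfies $2m_0^2=Q^2+\sqrt{Q^4+4\cJ^2}$, and with $a=\cJ/m_0$,
\[
e^{2f_0}=\Bigl(\bigl((r+m_0)^2+a^2\bigr)^2-a^2r^2\sin^2\theta\Bigr)\frac{\sin^2\theta}{r^2}.
\]
It is a model, with $c_0=-1$. If $Q=\cJ=0$ we take flat space instead, for which $m_0=0$ and $c_0=1$. Proposition \ref{compare} gives the inequality and the rigidity. The extreme slices attain equality by the formula for $m_0$.

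(b) The charged Myers--Perry solutions \cite{CCLP} (see also \cite{AKK2}) have a mass $m_0$ and parameters $a,b,\mathsf q$, with
\begin{equation}\label{param}
|Q|=\tfrac{\sqrt3\pi}4\,\mathsf q,\qquad
\cJ_1\pm\cJ_2=\tfrac13(a\pm b)(2m_0\pm\sqrt3|Q|).
\end{equation}
Our convention on the sense of the rotations is what allows $\mathsf q\geq0$ here. Let $m_0$ be the least $t\geq\sqrt3|Q|$ that satisfies both inequalities
\begin{equation}\label{both}
(t\mp\sqrt3|Q|)(2t\pm\sqrt3|Q|)^2\geq\tfrac{27\pi}8(\cJ_1\pm\cJ_2)^2.
\end{equation}
The left sides increase with $t$, and at $t=m_0$ at least one inequality is an equality. Define $a,b,\mathsf q$ by \eqref{param}, with $a=b=0$ if $m_0=0$. Then
\[
\tfrac8{3\pi}m_0=\max_\pm\bigl((a\pm b)^2\pm2\mathsf q\bigr)=a^2+b^2+2|ab+\mathsf q|,
\]
which is the condition for extremality.

The square of the Boyer--Lindquist radius of this solution is $v=|ab+\mathsf q|+2r$, and the metric is regular for $r>0$. With $c=a^2+b^2$ one computes $e^{2f_0}=\mathcal A\sin^2\theta/(16r^2)$, where
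\[
v\mathcal A=\bigl[v^2+cv+ab(ab+\mathsf q)\bigr]^2-4r^2\bigl[a^2b^2+v\bigl(a^2\sin^2\tfrac\theta2+b^2\cos^2\tfrac\theta2\bigr)\bigr].
\]
For $v>0$ the first bracket is at least $v(v+c/2)$ and the second is less than $(v+c/2)^2$. So $\mathcal A>0$, and the slice is Riemannian. The formula also gives (iii). We have $c_0=-1$ if $ab+\mathsf q\neq0$. If $ab+\mathsf q=0$, then $c_0=-\frac12$ when $c>0$, and $c_0=\frac12$ for flat space.

Proposition \ref{compare} now gives $m\geq m_0$, and $m>0$ in every case. So \eqref{both} holds at $t=m$, and its upper sign is (b). Equality in (b) forces $m=m_0$. The data are then isometric to the model, $c_0=-1$, and the upper sign attains the maximum above. Hence $ab+\mathsf q>0$. Conversely, such extreme solutions attain equality by \eqref{param}.

(c) Suppose first that $\cJ_2=0$. Replacing $k$ by $0$ preserves the hypotheses and the mass. Flat $\R^4$ minus a circle is then a model with $c_0=1$, so $m>0$ and the inequality is strict.

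Now let $\cJ_2>0$, and take the model of Lemma \ref{ring} with the values $\ell,\cJ_1,\cJ_2$ of the data. Put
\[
\delta=\alpha-\beta,\qquad T=(\alpha-1)(\alpha+\beta),\qquad U=T+(\beta-1)\delta.
\]
Since $\log\kappa\geq1-1/\kappa=-\delta/\beta$, Proposition \ref{compare} gives
\begin{equation}\label{low}
m\geq\frac{\pi\ell}{4\beta}(3T-2\delta).
\end{equation}
On the other hand $(\beta^2-\beta)(\alpha^2-\beta)=\beta^2(\alpha-1)^2-\beta\delta^2$, and so
\[
0\leq\cJ_2(\cJ_1-\cJ_2)\leq K^2\beta(\beta-1)\bigl[(\alpha+2\beta-1)(\alpha-1)-(\beta-1)^2\bigr]=K^2\beta(\beta-1)U.
\]
From $4\alpha\beta\leq(\alpha+\beta)^2$ we get $K^2\leq\pi^2\ell^3\alpha T/(8\beta^4)$. The three nonnegative numbers $2\alpha(\beta-1)$, $T$ and $U$ have sum $3T-2\delta-\delta^2$. By the inequality of arithmetic and geometric means, followed by \eqref{low},
\begin{align*}
\frac{27\pi}4\cJ_2(\cJ_1-\cJ_2)
&\leq\Bigl(\frac{\pi\ell}{4\beta}\Bigr)^327\cdot2\alpha(\beta-1)\,T\,U\\
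&\leq\Bigl(\frac{\pi\ell}{4\beta}\Bigr)^3(3T-2\delta-\delta^2)^3\leq m^3.
\end{align*}
Equality forces $\delta=0$ and $m=m_0$. By Proposition \ref{compare} the data are then the slice of an extreme Pomeransky--Sen'kov ring. Conversely, for that slice every step above is an equality.
\end{proof}

\end{document}
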